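\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}[1]{\operatorname{Tr}(#1)}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\hcal}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Oblique transmission problems: The critical Lipschitz constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-variational elliptic transmission problems across a Lipschitz graph and find the critical value $L_\star$ of its Lipschitz constant.
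It is explicit, and equals $1$ for a coupling of normal derivatives with unequal weights.
Below $L_\star$, fully nonlinear problems satisfy a H\"older estimate and the Dirichlet problem has a continuous solution.
Above $L_\star$ both statements fail, already for linear problems with constant coefficients in $\R^4$.
We also prove a rigidity theorem for the one-phase case.
In dimension $n\ge3$, the problem $\tr{AD^2u}=0$, $\nu\cdot B\nabla u=0$, with constant matrices $A$ and $B$, has a continuity estimate in all Lipschitz domains if and only if it is a conormal problem in divergence form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The interface between two materials is seldom smooth.
For equations in divergence form this does not affect the continuity of solutions, since the De Giorgi--Nash theorem ignores the shape of the phases.
A viscosity theory of transmission problems has recently been developed with the aim of matching the variational one, so far for flat or $C^{1,\alpha}$ interfaces.
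This paper determines how far its basic results extend to Lipschitz interfaces.
There is a sharp obstruction, and it is present even when all the operators are linear with constant coefficients.

\subsection{Framework and motivation}

Let $\psi\colon\R^{n-1}\to\R$ be an $L$-Lipschitz function with $\psi(0)=0$.
Its graph $\Gamma$ divides the cylinder $Q_R=B_R'\times(-2R,2R)$ into the phases $Q_R^\pm=Q_R\cap\{\pm(x_n-\psi(x'))>0\}$.
We write $\nu$ for the upward unit normal, $u^\pm$ for the restrictions of a continuous function $u$ to the closed phases, and $\nabla_\Gamma u$ for its tangential gradient.
We consider
\begin{equation}\label{eq:main}
\begin{cases}
F^\pm(D^2u,x)=f^\pm(x)&\text{in }Q_1^\pm,\\
G[u]:=u_\nu^+-H(u_\nu^-,\nabla_\Gamma u,x)=g(x)&\text{on }\Gamma\cap Q_1.
\end{cases}
\end{equation}
All data are continuous for $x\in\overline Q_1$.
The operators $F^\pm$ are uniformly elliptic with constants $\lambda\le\Lambda$, and $F^\pm(0,x)=H(0,0,x)=0$.
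For constants $0\le\theta<1$ and $\mu\ge0$, the function $H$ is nondecreasing and $\theta$-Lipschitz in its first variable, and $\mu$-Lipschitz in the second.

The oblique transmission conditions introduced by Erneta~\cite{E1} take the form in~\eqref{eq:main} once they are solved for $u^+_\nu$.
Our additional assumption $\theta<1$ says that the interface favors one of the phases.
The model case is
\begin{equation}\label{eq:lin}
\begin{cases}
\tr{A^\pm D^2u}=0&\text{in }Q_1^\pm,\\
u_\nu^+-\theta u_\nu^-+b\cdot\nabla_\Gamma u=0&\text{on }\Gamma\cap Q_1,
\end{cases}
\end{equation}
with constant positive definite matrices $A^\pm$ and a constant vector $b$ of length $\mu$.
It describes an anisotropic diffusion which, while on $\Gamma$, is pushed in the direction
\begin{equation}\label{eq:drift}
\mathbf d=(1-\theta)\nu+b-(b\cdot\nu)\nu .
\end{equation}

The vector $\mathbf d$ always points into the upper phase.
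On a rough interface, however, the push received on one facet may be tangent to another facet.
This is excluded for all $L$-Lipschitz graphs when $(1-\theta)(1-L^2)>2\mu L$, that is, when $L$ is smaller than
\begin{equation}\label{eq:crit}
L_\star:=\frac{1-\theta}{\mu+\sqrt{(1-\theta)^2+\mu^2}}\in(0,1].
\end{equation}
Note that $L_\star=1$ whenever $\mu=0$.
The restriction $L<L_\star$ might seem to be a defect of the barrier method.
If $A^\pm=I$ and $b=0$, then~\eqref{eq:lin} is variational and no restriction is needed.
We show that in general it cannot be relaxed.

\subsection{State of the art}

For the variational theory we refer to Ladyzhenskaya--Ural'tseva~\cite{LU}.
Viscosity solutions to transmission problems were introduced by De Silva--Ferrari--Salsa~\cite{DFS}, for flat interfaces and linear couplings of normal derivatives.
Soria-Carro--Stinga~\cite{SS} obtained H\"older and higher estimates for the condition $u^+_\nu-u^-_\nu=g$ across interfaces of class at least $C^{1,\alpha}$; see also Hayashi--Takimoto~\cite{HT}.
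For nonlinear oblique conditions on flat interfaces, Erneta proved well-posedness in~\cite{E1} and H\"older and piecewise $C^{1,\alpha}$ estimates in~\cite{E2}.
None of these estimates is controlled by the Lipschitz constant of the interface alone.

More is known about the oblique derivative problem, which corresponds to $\theta=0$.
H\"older estimates in Lipschitz domains go back to Nadirashvili~\cite{N} and Lieberman~\cite{L87,L01}; see the monograph~\cite{Lbook}.
They require the vector field to point into a fixed interior cone, and $L<L_\star$ is the counterpart of that hypothesis.
Dong--Li~\cite{DL} proved $W^{2,p}$ estimates for H\"older continuous fields and small Lipschitz constants.
The normal field of a general Lipschitz domain is covered by none of these results.

Three earlier ideas lie behind our counterexamples.
First, a Neumann condition on a rapidly oscillating boundary homogenizes to an oblique one; see Arisawa~\cite{A} and Barles--Da Lio--Lions--Souganidis~\cite{BDLS}.
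Second, oblique reflection in a wedge can attract a diffusion to the vertex so strongly that the accumulated push is infinite.
This happens when there is a positive homogeneous solution of degree between one and two; see Varadhan--Williams~\cite{VW} and Williams~\cite{W}.
Third, mixing divergence and non-divergence structure can destroy H\"older estimates, as Chen--Safonov~\cite{CS} showed for interior equations with rough coefficients.

\subsection{Main results}

Viscosity solutions are defined in Section~\ref{sec:visc}.
We begin with the subcritical range.

\begin{thm}[H\"older estimate and existence]\label{thm:sub}
Let $n\ge2$ and $L<L_\star$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\psi$ is smooth in $B_1'$, then every bounded viscosity solution to~\eqref{eq:main} satisfies
\begin{equation}\label{eq:holder}
\|u\|_{C^\alpha(Q_{1/2})}\le C\big(\|u\|_{L^\infty}+\|f^+\|_{L^\infty}+\|f^-\|_{L^\infty}+\|g\|_{L^\infty}\big),
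\end{equation}
where $\alpha>0$ and $C$ depend only on $n,\lambda,\Lambda,\theta,\mu$, and $L$.
\item Let $\psi$ be merely $L$-Lipschitz, let $F^\pm$ be independent of $x$, and let $\phi\in C(\partial Q_1)$.
There is $u\in C(\overline Q_1)$, with $u=\phi$ on $\partial Q_1$, which is a locally uniform limit of viscosity solutions for smooth interfaces converging to $\Gamma$.
It satisfies~\eqref{eq:holder}, and it is a viscosity solution outside the singular set of $\Gamma$.
\end{enumerate}
\end{thm}

This is the easier half of the paper, and its proof adapts the cone barriers of the one-phase theory.
Our main result is that both conclusions fail beyond $L_\star$.

\begin{thm}[Ill-posedness]\label{thm:super}
Let $0\le\theta<1$, $\mu\ge0$, $L>L_\star$, and $n=4$.
There are constant positive definite matrices $A^\pm$ and a constant vector $b$, with $|b|=\mu$, for which problem~\eqref{eq:lin} has the following properties.
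\begin{enumerate}[label=\rm(\alph*)]
\item There are an $L$-Lipschitz function $\psi$, smooth in $B_1'\setminus\{0\}$, and a smooth datum $\phi$, such that no $u\in C(\overline Q_1)$ with $u=\phi$ on $\partial Q_1$ is a viscosity solution in $Q_1\setminus\{0\}$.
\item There are $L$-Lipschitz functions $\psi_k$, smooth in $B_1'$, and corresponding viscosity solutions $u_k$ in $Q_1$, such that $|u_k|\le1$ and $\osc_{B_{\rho_k}}u_k\ge1$ for some $\rho_k\to0$.
\end{enumerate}
\end{thm}

In (a), nothing is required at the origin except continuity, so the conclusion does not depend on how the transmission condition is interpreted there.
Property (b) extends to all $n\ge4$ by adding dummy variables.
If $\mu>0$, then $L_\star\to0$ as $\theta\uparrow1$.
Hence the H\"older estimate of~\cite{E2}, which is uniform in $\theta$, does not extend to $L$-Lipschitz interfaces for any $L>0$.

The matrices in Theorem~\ref{thm:super} are strongly anisotropic.
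For a single phase we show that any departure from the variational structure suffices, if the Lipschitz constant may be large.

\begin{thm}[Rigidity]\label{thm:rigid}
Let $n\ge3$.
Let $A$ and $B$ be constant matrices, with $A$ symmetric and with $A$ and $B+B^T$ positive definite.
For the problem
\begin{equation}\label{eq:one}
\tr{AD^2u}=0\quad\text{in }Q_1^+,\qquad \nu\cdot B\nabla u=0\quad\text{on }\Gamma\cap Q_1,
\end{equation}
the following are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $B+B^T$ is a multiple of $A$, so that~\eqref{eq:one} is the conormal problem for $\operatorname{div}(B\nabla u)=0$;
\item for every $L$ and every choice of orthonormal coordinates, the classical solutions with $|u|\le1$, over all smooth $L$-Lipschitz graphs through the origin, are equicontinuous at the origin.
\end{enumerate}
\end{thm}

In particular, multiples of the Laplacian are the only constant-coefficient operators $\tr{AD^2u}$ whose Neumann problem $u_\nu=0$ has a continuity estimate in all Lipschitz domains of $\R^n$, $n\ge3$.

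\medskip

Let us describe the mechanism informally.
We cut a thin groove into an inclined plane and corrugate its walls so that, on average, they push the diffusion toward the bottom line.
The goal is a supersolution comparable to $\operatorname{dist}^\beta$, with $\beta>1$, where $\operatorname{dist}$ is the distance to that line.
If the bottom is rounded at scale $r$, the process then collects a push of order at least $r^{1-\beta}$ before it can escape.
Every push has an upward component, so the process is carried up the whole groove almost instantly.
Two grooves issuing from one point therefore bring two different boundary values to that point.
The proofs use only explicit barriers.

\begin{rem}
We do not prove uniqueness in Theorem~\ref{thm:sub}\,(ii).
We also do not treat the endpoint $L=L_\star$, or the sharpness of $L_\star$ for two-phase problems in dimensions $2$ and $3$.
For one phase in dimension $3$, see Remark~\ref{rem:three}.
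\end{rem}

\subsection{Notation}

Balls in $\R^n$ and $\R^{n-1}$ are denoted by $B_r$ and $B_r'$, and $t_+=\max\{t,0\}$.
The Pucci operators with constants $\lambda,\Lambda$ are $\mcal^\pm$.
Uniform ellipticity means that
\[
\mcal^-(M-N)\le F^\pm(M,x)-F^\pm(N,x)\le\mcal^+(M-N).
\]
The upper and lower semicontinuous envelopes of $u$ are $u^\star$ and $u_\star$.
The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Outline}

Section~\ref{sec:visc} collects the basic facts on viscosity solutions.
Theorem~\ref{thm:sub} is proved in Sections~\ref{sec:holder} and~\ref{sec:perron}.
Section~\ref{sec:groove} reduces ill-posedness to the construction of a groove.
We construct grooves in Sections~\ref{sec:super} and~\ref{sec:rigid}, proving Theorems~\ref{thm:super} and~\ref{thm:rigid}.

\section{Viscosity solutions across curved interfaces}\label{sec:visc}

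Let $\Omega\subset Q_1$ be an open set in which $\Gamma$ is smooth.
A continuous function $\varphi$ is \emph{admissible} if $\varphi^\pm$ are $C^2$ up to $\Gamma$.
The following definition is the curved version of the one in~\cite{E1}.

\begin{defn}
An upper semicontinuous function $u$ is a \emph{viscosity subsolution} to~\eqref{eq:main} in $\Omega$ if every admissible $\varphi$ touching $u$ locally from above at a point $x_0$ satisfies $F^\pm(D^2\varphi(x_0),x_0)\ge f^\pm(x_0)$ when $x_0\in Q_1^\pm$, and $G[\varphi](x_0)\ge g(x_0)$ when $x_0\in\Gamma$.
\emph{Supersolutions} are defined symmetrically.
A \emph{solution} is both.
\end{defn}

Since $H$ is nondecreasing in its first variable, admissible functions satisfying these inequalities pointwise are viscosity subsolutions.
If an admissible function satisfies them strictly, then by definition it cannot touch a supersolution from below.
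This is the only form of comparison across $\Gamma$ that we need.

The next device is taken from~\cite[Section~2]{E1}.

\begin{lem}\label{lem:trick}
To verify the subsolution condition at $x_0\in\Gamma$, it suffices to consider test functions that touch strictly and satisfy $F^\pm(D^2\varphi^\pm(x_0),x_0)<f^\pm(x_0)$.
The symmetric statement holds for supersolutions.
\end{lem}

\begin{proof}
Let $d$ be the signed distance to $\Gamma$.
Replace $\varphi$ by $\varphi+\delta|d|-Md^2+\delta|x-x_0|^2$, which touches strictly in a smaller neighborhood.
The bulk inequalities hold for large $M$, while $G[\varphi](x_0)$ changes by at most $2\delta$.
Let $\delta\downarrow0$.
\end{proof}

For such test functions, nearby contact points with subsolutions must lie on the interface.
The usual stability arguments therefore apply.
The upper envelope of the supremum of a locally bounded above family of subsolutions is a subsolution.
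Likewise, a locally uniform limit of solutions for interfaces $\psi_k$ is a solution wherever $\psi_k\to\psi$ in $C^2_{\rm loc}$; here one tests with $\varphi(x',x_n-\psi_k(x')+\psi(x'))$.

The constant $L_\star$ enters the positive results only through the following inequality.

\begin{lem}\label{lem:cone}
Let $L\le L_1<L_\star$.
There is $c_0=c_0(\theta,\mu,L_1)>0$ with the following property.
If $\varphi\in C^2$ satisfies $|\nabla_{x'}\varphi|\le L_1\varphi_{x_n}$ at a point of $\Gamma$, then $G[\varphi]\ge c_0|\nabla\varphi|$ and $G[-\varphi]\le-c_0|\nabla\varphi|$ at that point.
\end{lem}

\begin{proof}
The angle between $\nabla\varphi$ and $\nu$ is at most $2\arctan L_1<\pi/2$.
Hence both $G[\varphi]$ and $-G[-\varphi]$ are at least
\[
(1-\theta)\varphi_\nu-\mu|\nabla_\Gamma\varphi|\ge\frac{(1-\theta)(1-L_1^2)-2\mu L_1}{1+L_1^2}\,|\nabla\varphi| .\qedhere
\]
\end{proof}

Inside each phase we use three classical facts.
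\begin{itemize}
\item The weak Harnack inequality~\cite[Theorem~4.8]{CC}: if $v\ge0$ is continuous and $\mcal^-(D^2v)\le K$ in $B_2$, then $\|v\|_{L^p(B_1)}\le C(\inf_{B_1}v+K)$ for some $p=p(n,\lambda,\Lambda)>0$.
\item The interior H\"older estimate~\cite[Proposition~4.10]{CC}, which is~\eqref{eq:holder} in the absence of an interface.
\item If $F$ is uniformly elliptic and independent of $x$, and $f$ is continuous, then $F(D^2u)=f$ satisfies the comparison principle for semicontinuous functions. Its Dirichlet problem in a ball is solvable for continuous data; see~\cite{IL,CIL}.
\end{itemize}

\begin{rem}\label{rem:one}
By a \emph{one-phase problem} we mean the case $\theta=0$ with the lower phase discarded, so that all functions are defined only on and above $\Gamma$.
Problem~\eqref{eq:one} is of this type after division by $\nu\cdot B\nu$.
The definitions and proofs in Sections~\ref{sec:visc}--\ref{sec:groove} apply to one-phase problems without change.
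\end{rem}

\section{The H\"older estimate}\label{sec:holder}

In this section $L<L_\star$, $L_1=(L+L_\star)/2$, and constants depend only on $n,\lambda,\Lambda,\theta,\mu,L$.
We write $K_r=r^2(\|f^+\|_{L^\infty}+\|f^-\|_{L^\infty})+r\|g\|_{L^\infty}$.

\begin{lem}[Growth lemma]\label{lem:growth}
There are constants $R,c,C$ with the following property.
Let $x_0\in\Gamma$, and let $v\ge0$ be a viscosity supersolution in $B_{Rr}(x_0)$ which is continuous in the open upper phase.
If $v\ge m$ on at least half of $B_r(x_0+3re_n)$ in measure, then
\[
v\ge cm-CK_r\quad\text{in }B_r(x_0).
\]
\end{lem}

\begin{proof}
By scaling we take $x_0=0$ and $r=1$.
Let
\[
h=x_n+4-L_1\sqrt{1+|x'|^2},\qquad U=\{h>0\}\cap\{x_n<L|x'|+1\}.
\]
The set $U$ is bounded because $L_1>L$.
It contains $B_1$, where $h>1$.
Choose $R$ so that $\overline U\cup B_1(3e_n)\subset B_{R/2}$.

The cone $\{x_n>L|x'|\}$ lies in the upper phase.
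Applying the weak Harnack inequality along chains of balls in this cone, we obtain
\[
v\ge a:=(cm-CK_1)_+\quad\text{on }\partial U\cap\{x_n=L|x'|+1\}.
\]
On the rest of $\partial U$ we have $h=0$.

Let $\varphi=e^{Mh}-1$.
Since $|\nabla h|\ge1$ and $D^2h$ is bounded, we have $\mcal^-(D^2\varphi)\ge1$ in $U$ for large $M$.
By Lemma~\ref{lem:cone}, we may also assume that $G[t\varphi]\ge t$ on $\Gamma\cap U$ for all $t>0$.
Put $\overline\varphi=\max_{\overline U}\varphi$.
For any $K>K_1$, the function
\[
a\varphi/\overline\varphi+K(\varphi-\overline\varphi)
\]
is a strict subsolution in $U$ and lies below $v$ on $\partial U$.
It therefore lies below $v$ in $U$.
Restricting to $B_1$ and letting $K\downarrow K_1$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}\,(i)]
Let $x_0\in\Gamma$ and $B_{Rr}(x_0)\subset Q_1$.
The functions $u-\inf u$ and $\sup u-u$, with extrema taken in $B_{Rr}(x_0)$, are supersolutions to problems with the same structure constants.
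One of them is at least $\frac12\osc_{B_{Rr}(x_0)}u$ on half of $B_r(x_0+3re_n)$.
Lemma~\ref{lem:growth} yields
\begin{equation}\label{eq:osc}
\osc_{B_r(x_0)}u\le(1-c/2)\osc_{B_{Rr}(x_0)}u+CK_r .
\end{equation}
By iteration, the oscillation decays like $r^\alpha$ in balls centered on $\Gamma$.
For $x\notin\Gamma$ we apply the interior estimate in the ball of radius $\operatorname{dist}(x,\Gamma)$ around $x$, where the oscillation has just been bounded.
This gives~\eqref{eq:holder}, and the analogous estimate on every compact subset of $Q_1$.
\end{proof}

\section{Existence via Perron's method}\label{sec:perron}

Perron's method usually relies on a comparison principle to make the solution continuous.
Here the growth lemma does this instead.
The next result places no restriction on the slope of $\Gamma$, and we also use it in the counterexamples.

\begin{lem}\label{lem:perron}
Let $\Gamma$ be smooth in $\Omega$, and let $F^\pm$ be independent of $x$.
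If $\underline u\le\overline u$ are a continuous subsolution and supersolution in $\Omega$, then there is a viscosity solution $u\in C(\Omega)$ between them.
\end{lem}

\begin{proof}
Let $u$ be the supremum of all subsolutions below $\overline u$.
Then $u^\star$ is such a subsolution, so $u=u^\star\ge\underline u$.

Suppose that $u_\star$ fails to be a supersolution at $x_0$.
By Lemma~\ref{lem:trick}, there is an admissible $\varphi$ touching $u_\star$ strictly from below at $x_0$ which is a strict subsolution near $x_0$.
It cannot touch $\overline u$, so $\varphi(x_0)<\overline u(x_0)$.
Replacing $u$ by $\max\{u,\varphi+\vep\}$ near $x_0$, with $\vep$ small, contradicts the maximality of $u$.
Thus $u_\star$ is a supersolution.

Next, let $B$ be a ball compactly contained in $\Omega\cap Q_1^\pm$.
Take continuous functions $\phi_j\le\overline u$ decreasing to $u$ on $\partial B$, and solve $F^\pm(D^2v_j)=f^\pm$ in $B$ with these data.
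Then $u\le v_j\le\overline u$.
The $v_j$ decrease to a function which is upper semicontinuous on $\overline B$, equals $u$ on $\partial B$, and is a continuous solution in $B$.
Extend it by $u$ outside $B$.
The result is a subsolution, because a test function touching it at a point of $\partial B$ also touches $u$.
By maximality it equals $u$.
Hence $u$ is continuous away from $\Gamma$.

Finally, near $x_0\in\Gamma$ we rotate coordinates so that $\Gamma$ is a graph with Lipschitz constant less than $L_\star$.
Lemma~\ref{lem:growth}, applied to $u_\star-\inf u$ or to $\sup u-u$, gives~\eqref{eq:osc} for small $r$.
Therefore $u$ is continuous at $x_0$.
\end{proof}

Now let $\psi$ be Lipschitz with constant less than $L_\star$.
With a standard mollifier $\varrho$, set
\[
\psi_k(x')=\int\psi\big(x'-k^{-1}(1-|x'|^2)y'\big)\varrho(y')\,dy'\qquad\text{for }|x'|\le1 .
\]
These functions are smooth in $B_1'$ and equal $\psi$ on $\partial B_1'$.
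They converge to $\psi$ uniformly, and in $C^2_{\rm loc}$ where $\psi$ is smooth.
Their Lipschitz constants exceed that of $\psi$ by a factor of at most $1+2/k$.
After increasing $L$ slightly and discarding small $k$, we may assume that they are all $L$-Lipschitz, with $L<L_1<L_\star$.
Denote their graphs by $\Gamma_k$.

The following barriers are of Miller's type~\cite{M}.
The division into two cases follows~\cite[Section~5]{E1}.

\begin{lem}\label{lem:barrier}
For each $x_0\in\partial Q_1$ there is $h\in C(\overline Q_1)$, vanishing at $x_0$ and positive elsewhere, such that for all $t>0$ and all $k$
\[
\mcal^+(D^2h)\le-1\quad\text{in }Q_1,\qquad G[th]\le-t\ \text{ and }\ G[-th]\ge t\quad\text{on }\Gamma_k\cap Q_1 .
\]
Here $h$ is the minimum of at most two functions smooth in $Q_1$, and each satisfies the inequalities where it equals $h$.
\end{lem}

\begin{proof}
\textbf{Case 1.} $x_0\notin\Gamma$.
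Let $B_1(y_0)$ be an exterior ball touching $\overline Q_1$ at $x_0$, and put
\[
h=\min\big\{C_2\big(e^{-M}-e^{-M|x-y_0|^2}\big),\ C_1(e^3-e^{x_n})\big\}.
\]
Take $M$ and $C_1$ large.
Then take $C_2$ so large that, in addition, the second function is strictly the smaller one on all $\Gamma_k$.
This is possible because these graphs stay away from $x_0$.
Lemma~\ref{lem:cone} applies to $e^{x_n}$.

\textbf{Case 2.} $x_0\in\Gamma$, so that $|x_0'|=1$ and $x_0\in\Gamma_k$.
Let $e$ be the unit vector in the direction $(\delta x_0',1)$, and set
\[
\rho=|x-x_0|,\qquad \omega=e\cdot(x-x_0)/\rho .
\]
When $\delta=0$, on $\Gamma_k$ we have $|\nabla_{x'}\omega|\le L\omega_{x_n}$ and $\rho|\nabla\omega|\ge1/\sqrt2$.
Fix $\delta>0$ so small that $|\nabla_{x'}\omega|\le\frac12(L+L_1)\omega_{x_n}$ and $\rho|\nabla\omega|\ge1/2$ there.

Since $(x'-x_0')\cdot x_0'\le0$ in $Q_1$, we have $\sup_{Q_1}\omega<1$.
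Where $\omega$ is close to $-1$, the matrix $\rho^2D^2\omega$ is close to $I-e\otimes e$.
Elsewhere in $Q_1$, the quantity $\rho|\nabla\omega|=\sqrt{1-\omega^2}$ is bounded below.
Hence $\mcal^-(D^2e^{M\omega})\ge c\rho^{-2}$ in $Q_1$ for large $M$.
For small $a>0$, the function $h_0=\rho^a(2e^M-e^{M\omega})$ therefore satisfies $\mcal^+(D^2h_0)\le-c\rho^{a-2}$.
Moreover, on $\Gamma_k$ the function $-h_0$ satisfies the hypothesis of Lemma~\ref{lem:cone}, with $|\nabla h_0|\ge c\rho^{a-1}$.
A large multiple of $h_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}\,(ii)]
For $x_0\in\partial Q_1$ and $\vep>0$, consider the pair $\phi(x_0)\pm(\vep+Ch)$.
If $C=C(x_0,\vep)$ is large, these are a strict supersolution and a strict subsolution for every $\Gamma_k$, and they lie above and below $\phi$ on $\partial Q_1$.
Every such subsolution lies below every such supersolution.
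By compactness, there is a sequence of pairs whose upper members have infimum $\phi$ on $\partial Q_1$ and whose lower members have supremum $\phi$.

By Lemma~\ref{lem:perron}, there is a solution $u_k$ for $\Gamma_k$ lying between the members of each of the first $k$ pairs.
By part (i), a subsequence converges locally uniformly to a function $u$ satisfying~\eqref{eq:holder}.
The limit lies between the members of all pairs, so it attains $\phi$ continuously.
The last assertion is the stability property stated after Lemma~\ref{lem:trick}.
\end{proof}

\section{Grooves and the loss of continuity}\label{sec:groove}

From now on we consider one of the linear problems~\eqref{eq:lin} and~\eqref{eq:one}.
We write $\lcal^\pm$ for its bulk operators and $G$ for its interface operator.
Given a slope $\tau>0$, we use the coordinates
\[
x=(x_1,y,x_n)\in\R\times\R^{n-2}\times\R,\qquad w=x_n-\tau x_1,
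\]
and work in the horn
\[
\hcal=\{x_1>0,\ |y|<x_1^{3/2},\ |w|<x_1^{5/4}\}
\]
around the ray $\{y=0,\ w=0,\ x_1>0\}$.
For an integer $m\ge3$ we set
\[
r=x_1^m,\qquad d=|y|+|w|+r .
\]
The symbol $o(1)$ refers to $x\to0$ in $\hcal$, with all parameters fixed.

\begin{defn}[Groove]\label{def:groove}
The problem \emph{has an $L$-groove} if there are constants $0<\tau\le L_0<L$ and $C_0\ge1$, and a linear function $\ell$, such that:
\begin{itemize}
\item $\ell(1,0,\tau)=1$, and $G[\ell]\ge1/C_0$ on every smooth $L$-Lipschitz graph;
\item for every $m\ge3$ there are a smooth function $\psi$ on $\{x_1>0,\ |y|<x_1^{3/2}\}$ and a function $V$ on $\hcal$, admissible for the graph $\Gamma$ of $\psi$, both defined for small $x_1$, such that
\begin{gather}
|\nabla\psi|\le L_0,\qquad|\psi-\tau x_1|\le C_0(|y|+r),\label{G1}\\
d/C_0\le V\le C_0d,\qquad|\nabla V^\pm|\le C_0,\label{G2}\\
\lcal^\pm V\le-\big(\|D^2V\|+1/V\big)/C_0\quad\text{in each phase},\label{G3}\\
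G[V]\le-1/C_0\quad\text{on }\Gamma\cap\{|y|\ge C_0r\}.\label{G4}
\end{gather}
\end{itemize}
How small $x_1$ must be may depend on $m$, but $C_0$ may not.
\end{defn}

\begin{prop}\label{prop:groove}
A problem with an $L$-groove has properties {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:super}.
\end{prop}

\begin{proof}
The problem is invariant under dilations, so it suffices to work in $Q_R$ with $R$ small.

\medskip\noindent
\textbf{Step 1.} \emph{Two grooves in a plane.}
Let $\chi$ be a smooth function of $\log|y|/\log x_1$ with values in $[0,1]$, equal to $1$ for $|y|\le x_1^{1.9}$ and to $0$ for $|y|\ge x_1^{1.6}$.
Then $|y||\nabla\chi|=o(1)$.
By~\eqref{G1}, the function $\tau x_1+\chi(\psi-\tau x_1)$ has slope at most $L_0+o(1)$.

Fix a unit vector $e\in\R^{n-2}$, and move the graph of this function by the two maps
\[
T_j(x)=\big(x_1,\ y+(-1)^jx_1^{3/2}e,\ x_n\big),\qquad j=1,2 .
\]
The two images lie over disjoint sets.
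Completing them by the plane $x_n=\tau x_1$, we obtain the graph of a function $\Psi$.
It is smooth in $B_R'\setminus\{0\}$, and its Lipschitz constant is less than $L$ if $R$ is small.

Let $V_j=V\circ T_j^{-1}$.
We have $DT_j=I+o(1)$ and $D^2T_j=O(x_1^{-1/2})=o(1/V)$.
Hence, in the image of the region $\{\chi=1\}$, the function $V_j$ satisfies the bounds~\eqref{G2}--\eqref{G4} with $2C_0$ in place of $C_0$.
Here and below, $y$ and $d$ are evaluated at $T_j^{-1}(x)$.

\medskip\noindent
\textbf{Step 2.} \emph{A subsolution along each groove.}
Fix $\beta\in(1,2)$, depending only on $C_0$ and $A^\pm$, so close to $1$ that
\[
\lcal^\pm V_j^\beta=\beta V_j^{\beta-2}\big(V_j\lcal^\pm V_j+(\beta-1)A^\pm\nabla V_j\cdot\nabla V_j\big)\le-\frac{V_j^{\beta-2}}{4C_0}.
\]
Then fix $m\ge3$ with $m(\beta-1)>2\beta$.
Note that $\ell=x_1(1+o(1))$ in the horns; we may assume $\ell\le1/4$ there.
For $\rho>0$ define
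\[
\Phi_j=1+\ell-\frac\rho\ell-\Big(\frac{V_j}{\ell^2}\Big)^\beta\le\frac54 .
\]
On $\{\Phi_j\ge0\}$ we have $V_j\le2\ell^2$ and $\rho\le2\ell$.
By~\eqref{G2}, the part of this set in $\overline Q_R$ is compact.
It avoids the origin and the lateral boundary of the horn, and it lies in the interior of the region where $\chi=1$.

We claim that $\Phi_j$ is a strict subsolution on this set, for $R$ small independently of $\rho$.
Since $V_j/\ell\le2\ell$, we have
\[
\lcal^\pm\big(\ell^{-2\beta}V_j^\beta\big)\le\ell^{-2\beta}V_j^{\beta-2}\Big(-\frac1{4C_0}+O(\ell)\Big)\le-c\,\ell^{-4},
\]
whereas $\lcal^\pm(\rho/\ell)=O(\ell^{-2})$.
Thus $\lcal^\pm\Phi_j>0$.
On the interface,
\[
G[\Phi_j]=\Big(1+\frac\rho{\ell^2}+2\beta\frac{V_j^\beta}{\ell^{2\beta+1}}\Big)G[\ell]-\beta\frac{V_j^{\beta-1}}{\ell^{2\beta}}G[V_j].
\]
The first term is at least $1/C_0$.
The second contributes positively where $|y|\ge C_0r$.
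Where $|y|<C_0r$, we have $V_j\le Cr$ by~\eqref{G1} and~\eqref{G2}, so the second term is $O(x_1^{m(\beta-1)-2\beta})=o(1)$.
This proves the claim.

Let $P_j(t)=T_j(t,0,\psi(t,0))$.
At this point $V_j\le Ct^3$, so
\begin{equation}\label{eq:axis}
\Phi_j(P_j(t))\ge1-2\rho/t-o(1)\qquad\text{as }t\downarrow0 .
\end{equation}

\medskip\noindent
\textbf{Step 3.} \emph{Proof of} (a).
Choose a smooth $\phi$ with $|\phi|\le1$, equal to $1$ on $\partial Q_R\cap\{V_1\le2\ell^2\}$ and to $-1$ on $\partial Q_R\cap\{V_2\le2\ell^2\}$.
Suppose that $u\in C(\overline Q_R)$ has these boundary values and is a solution in $Q_R\setminus\{0\}$ for the graph of $\Psi$.

The function $e^\ell$ is a strict subsolution, so $u-\vep e^\ell$ has no local minimum in $Q_R\setminus\{0\}$.
Hence $u\ge a:=\min\{-1,u(0)\}$.
Comparison on the set $\{\Phi_1\ge0\}$ now gives
\[
u\ge a+\tfrac45(1-a)\Phi_1 .
\]
Evaluate this at $P_1(t)$, and let first $\rho\downarrow0$ and then $t\downarrow0$.
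By~\eqref{eq:axis} we obtain $u(0)\ge(4+a)/5$.
This excludes $a=u(0)$, so $a=-1$ and $u(0)\ge3/5$.
The same argument with $-u$ and $\Phi_2$ gives $u(0)\le-3/5$, a contradiction.

\medskip\noindent
\textbf{Step 4.} \emph{Proof of} (b).
Let $\Psi_k=\tau x_1+\chi_1(kx_1)(\Psi-\tau x_1)$, where $\chi_1$ is a smooth nondecreasing function that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.
Then $\Psi_k$ is smooth.
It is $L$-Lipschitz for large $k$, because $|\Psi-\tau x_1|\le C|x_1|^{3/2}$.

Take $\rho=10/k$, so that $\Psi_k=\Psi$ near the sets $\{\Phi_j\ge0\}$.
Extend $(\Phi_j)_+$ by zero.
The functions
\[
\underline u=-1+\tfrac85(\Phi_1)_+,\qquad\overline u=1-\tfrac85(\Phi_2)_+
\]
are a subsolution and a supersolution for $\Psi_k$, and $-1\le\underline u\le\overline u\le1$.
Lemma~\ref{lem:perron} gives a solution $u_k$ between them.
By~\eqref{eq:axis}, for large $k$ we have $u_k\ge1/2$ at $P_1(k^{-1/2})$ and $u_k\le-1/2$ at $P_2(k^{-1/2})$.
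\end{proof}

Both of our grooves are corrugated at a frequency much larger than $1/r$.
We record the corresponding computation.

\begin{lem}\label{lem:fast}
Let $\sigma$ and $\zeta$ be smooth in $\hcal$, with bounded gradients and Hessians of size $O(1/r)$.
Assume that $\sigma$ is comparable to $x_1$ and that $\zeta=o(x_1)$.
Define
\[
N=\sigma^{-2m},\qquad S=\frac{\sigma^{1-2m}}{1-2m},\qquad Z=N\zeta .
\]
Then $Nr\to\infty$.
If $W(S,Z)$ and its derivatives up to second order are $O(E)$, for some positive function $E$, then
\begin{align*}
\nabla(W/N)&=W_S\nabla\sigma+W_Z\nabla\zeta+o(E),\\
D^2(W/N)&=N\big[W_{SS}\nabla\sigma\otimes\nabla\sigma+W_{SZ}(\nabla\sigma\otimes\nabla\zeta+\nabla\zeta\otimes\nabla\sigma)+W_{ZZ}\nabla\zeta\otimes\nabla\zeta+o(E)\big].
\end{align*}
If $D^j\chi=O(r^{-j})$ for $j\le2$, the same formulas hold for $\chi W/N$, with the leading terms multiplied by $\chi$.
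\end{lem}

\begin{proof}
The product $Nr$ is comparable to $x_1^{-m}$.
We have $\nabla S=N\nabla\sigma$ and
\[
\nabla Z=N\big(\nabla\zeta-2m\zeta\sigma^{-1}\nabla\sigma\big)=N(\nabla\zeta+o(1)).
\]
The Hessians of $S$ and $Z$ are $O(N/r)=o(N^2)$.
Finally, $D^j(\chi/N)=O(r^{-j}/N)=o(N^{j-1})$ for $j=1,2$.
The formulas follow from the chain rule.
\end{proof}

\section{Ill-posedness above the critical constant}\label{sec:super}

We prove Theorem~\ref{thm:super} by constructing an $L$-groove in $\R^4$, so that $y=(y_1,y_2)$.
Since $\mu L_\star<1-\theta$, we may decrease $L$ and assume that $\mu L<1-\theta$.
Fix $L_\star<\tau<L_0<L$, and let
\[
b=\frac{\mu}{\sqrt{1+\tau^2}}\,(1,0,0,-\tau),\qquad\ell=x_4/\tau .
\]
On every $L$-Lipschitz graph we have $G[x_4]\ge(1-\theta-\mu L)/\sqrt{1+L^2}>0$, as Definition~\ref{def:groove} requires.

The construction has five small parameters $\gamma,\delta,\vep,\eta,\kappa$.
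They are chosen in this order, each much smaller than the previous ones, and independently of $m$.

\subsection{The smooth part}

For $t\in\R^3$ and $r\ge0$, let
\[
q(t,r)=n_1-3n_2+4r,\qquad n_1=\sqrt{|t|^2+r^2},\quad n_2=\sqrt{t_1^2/36+t_2^2+t_3^2+r^2}.
\]
This function is homogeneous of degree one and smooth away from the origin.
We have $\Delta_tn_1\le3/n_1$ and $\Delta_tn_2=(2+\frac1{36}-|\nabla_tn_2|^2)/n_2\ge(1+\frac1{36})/n_1$.
Therefore
\begin{equation}\label{eq:q}
\Delta_tq\le-\frac1{12n_1},\qquad q\ge\frac{|t_1|}2-3|t_2|-3|t_3|+r .
\end{equation}
In $\hcal$, with $r=x_1^m$, define
\[
q^+=q\big(y_1,\tfrac{y_2}{12},\kappa w,r\big),\qquad q^-=q\big(y_2,\tfrac{y_1}{12},\kappa w,r\big),\qquad p=\frac{q^++q^-}2,\qquad s=\frac{q^+-q^-}2 .
\]
The functions $q^\pm$ are superharmonic for two different operators, and yet their mean is positive on $\{w=0\}$.
Indeed,~\eqref{eq:q} gives
\begin{equation}\label{eq:p}
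p\ge|y|/8+r-3\kappa|w| .
\end{equation}

Let $X=\partial_{x_1}+(\tau+\vep)\partial_{x_4}$ and $Y=\partial_{x_1}+\tau\partial_{x_4}$, so that $Xw=\vep$ and $Yw=0$.
We define the positive definite matrices $A^\pm$ by
\[
\lcal^+=\vep^{-2}X^2+\kappa^2\big(Y^2+\partial_{y_1}^2+144\,\partial_{y_2}^2\big),\qquad
\lcal^-=\vep^{-2}X^2+\kappa^2\big(Y^2+144\,\partial_{y_1}^2+\partial_{y_2}^2\big).
\]
Derivatives falling on $r$ contribute $o(1)$ to $\nabla q^\pm$ and $o(1/d)$ to $D^2q^\pm$.
Hence
\begin{equation}\label{eq:macro}
\lcal^\pm q^\pm=\kappa^2\Delta_tq+o(1/d)\le-c/d,\qquad\|D^2q^\pm\|\le C/d,
\end{equation}
where $c$ and $C$ depend on $\kappa$ but not on $m$.

\subsection{The interface}

Let
\[
\zeta=w+\delta s,\qquad\sigma=\vep(x_1-\gamma p)-\zeta .
\]
These functions satisfy the hypotheses of Lemma~\ref{lem:fast}, which defines $N$, $S$, and $Z$.
The partial gradients $p_y,s_y\in\R^2$ are bounded by an absolute constant.
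Up to errors $O(\kappa)+o(1)$,
\begin{equation}\label{eq:grads}
\nabla p=(0,p_y,0),\qquad\nabla\zeta=(-\tau,\delta s_y,1),\qquad\nabla\sigma=\vep(1,-\gamma p_y,0)-\nabla\zeta .
\end{equation}
In particular $X\zeta=\vep$ and $X\sigma=0$ up to such errors.
Thus, again up to $O(\kappa)+o(1)$,
\begin{equation}\label{eq:null}
A^\pm\nabla\zeta\cdot\nabla\zeta=1,\qquad A^\pm\nabla\zeta\cdot\nabla\sigma=A^\pm\nabla\sigma\cdot\nabla\sigma=0 .
\end{equation}

We take
\[
\Gamma=\{Z=z(S)\},\qquad z(S)=\frac{2\tau}{2\tau+\vep}\sin S .
\]
By Lemma~\ref{lem:fast}, the defining function $\zeta-z(S)/N$ has gradient $\mathbf n+o(1)$, where $\mathbf n=\nabla\zeta-z'\nabla\sigma$.
Inserting the leading terms from~\eqref{eq:grads}, we find
\begin{equation}\label{eq:normal}
\mathbf n=\frac{\vep}{a+\vep}\big(a-\tau,\ \delta s_y-a\gamma p_y,\ 1\big),\qquad a=a(S):=-\frac{\vep z'}{1+z'}\in\Big(-\frac\vep2,\,2\tau\Big].
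\end{equation}
The value $a=2\tau$ is attained in each period.

Consequently, for small $\kappa$ and $x_1$, the defining function is strictly increasing in $x_4$.
It equals $w+O(\delta(|y|+\kappa|w|+r))$, so it changes sign on each vertical segment of $\hcal$.
Therefore $\Gamma$ is the graph of a smooth function $\psi$, and $|w|\le C(|y|+r)$ on $\Gamma$.
By~\eqref{eq:normal}, its slope is at most $\tau+C(\gamma+\delta+\vep)+O(\kappa)+o(1)\le L_0$.
This proves~\eqref{G1}.

We also need a lower bound for $p_y$.
When the arguments $\kappa w$ and $r$ vanish, Euler's identity and~\eqref{eq:p} give $p_y\cdot y=p\ge|y|/8$.
By homogeneity and continuity,
\begin{equation}\label{eq:py}
|p_y|\ge1/10\qquad\text{on }\Gamma\cap\{|y|\ge C_0r\},
\end{equation}
if $\kappa$ is small and $C_0$ is large.

\subsection{The corrector}

The hypothesis $\tau>L_\star$ is used only in the next lemma.
In its statement, $\nabla p$, $\nabla\sigma$, and $\mathbf n$ stand for the leading terms in~\eqref{eq:grads} and~\eqref{eq:normal}.
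The vector $\mathbf d$ is given by~\eqref{eq:drift} with $\nu=\mathbf n/|\mathbf n|$.

\begin{lem}\label{lem:cell}
For suitable small $\gamma,\delta,\vep$, there are a smooth $2\pi$-periodic function $h(S)$ and a constant $c>0$ such that
\begin{equation}\label{eq:cell}
h'\,\mathbf d\cdot\nabla\sigma+\delta\,\mathbf d\cdot\nabla p+(1+\theta)|\mathbf n|\le-c
\end{equation}
for all $S$, whenever $|p_y|\ge1/10$.
\end{lem}

\begin{proof}
The vectors $\nu$ and $\nabla\sigma$ depend continuously on $(a,\gamma,\delta,\vep)$, uniformly for bounded $p_y$ and $s_y$.
When $\gamma=\delta=\vep=0$, we have $\nabla\sigma=(\tau,0,0,-1)$ and
\[
\mathbf d\cdot\nabla\sigma=
\begin{cases}
-(1-\theta)\sqrt{1+\tau^2}<0&\text{at }a=0,\\[2pt]
\dfrac{2\mu\tau-(1-\theta)(1-\tau^2)}{\sqrt{1+\tau^2}}>0&\text{at }a=2\tau .
\end{cases}
\]
The second sign is exactly the condition $\tau>L_\star$.
Hence there are $0<2a_1<a_2<2\tau$ and $c_1>0$ such that, for all small $\gamma,\delta,\vep$,
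\begin{equation}\label{eq:signs}
\mathbf d\cdot\nabla\sigma\le-c_1\quad\text{if }a\le2a_1,\qquad\mathbf d\cdot\nabla\sigma\ge0\quad\text{if }a\ge a_2 .
\end{equation}

Next, $b\cdot\nu$ is a nonnegative multiple of $a-2\tau\le0$.
Since $b\cdot\nabla p=0$, for $a\ge a_1$ we obtain
\[
\mathbf d\cdot\nabla p=(1-\theta-b\cdot\nu)\,\nu_4\,\big(\delta s_y\cdot p_y-a\gamma|p_y|^2\big)\le-c_2\gamma ,
\]
provided that $\delta$ is small compared with $\gamma$.
In the same range $|\mathbf n|\le C\vep$.
Taking $\vep$ small compared with $\gamma\delta$, we conclude that the last two terms in~\eqref{eq:cell} have sum at most $-c_2\gamma\delta/2$ when $a\ge a_1$.
For all $a$, their sum is bounded by some constant $C_1$.

Choose a smooth $2\pi$-periodic function $h'$ with
\[
\begin{aligned}
h'&=(C_1+1)/c_1&&\text{on }\{a\le a_1\},&\qquad h'&\ge0&&\text{on }\{a\le2a_1\},\\
h'&=0&&\text{on }\{2a_1\le a\le a_2\},&h'&\le0&&\text{on }\{a\ge a_2\}.
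\end{aligned}
\]
The last set contains an interval, so we can arrange that $h'$ has mean zero.
Its primitive $h$ is then periodic.
By~\eqref{eq:signs}, the term $h'\,\mathbf d\cdot\nabla\sigma$ is nonpositive everywhere and at most $-C_1-1$ on $\{a\le a_1\}$.
This gives~\eqref{eq:cell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $M=1+\max(|h|+|z|)$.
On the side $\pm(Z-z(S))\ge0$, define
\[
W^\pm=\big(h(S)\mp z(S)-M\big)e^{\mp\eta(Z-z(S))},\qquad
V^\pm=\delta p\pm\zeta+\frac{W^\pm}N=\pm w+\delta q^\pm+\frac{W^\pm}N .
\]
On $\Gamma$, both expressions equal $\delta p+(h-M)/N$.
Thus $V$ is admissible.
We verify~\eqref{G2}--\eqref{G4}.

\medskip
We have $V=\delta p+|\zeta|+O(1/N)$, with $1/N=o(r)$, and $|w|\le2|\zeta|+C(|y|+r)$.
By~\eqref{eq:p}, $V$ is comparable to $d$ when $\kappa$ is small.
Its gradient is bounded by Lemma~\ref{lem:fast}.
This proves~\eqref{G2}.

\medskip
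On $\Gamma$ we have $W^\pm_S=h'\mp z'+O(\eta)$ and $W_Z^\pm=O(\eta)$.
Lemma~\ref{lem:fast} gives
\[
\nabla V^\pm=\delta\nabla p+h'\nabla\sigma\pm\mathbf n+O(\eta)+o(1).
\]
Therefore $G[V]$ equals the left-hand side of~\eqref{eq:cell}, up to $O(\eta+\kappa)+o(1)$.
By~\eqref{eq:py} and Lemma~\ref{lem:cell}, inequality~\eqref{G4} holds for small $\eta$ and $\kappa$.

\medskip
Let $E=e^{-\eta|Z-z(S)|}$.
The derivatives of $W^\pm$ up to second order are $O(E)$, uniformly in $\kappa$, and $W^\pm_{ZZ}=\eta^2W^\pm\le-\eta^2E$.
By Lemma~\ref{lem:fast} and~\eqref{eq:null},
\[
\lcal^\pm(W^\pm/N)\le NE\big(-\eta^2+O(\kappa)+o(1)\big)\le-\tfrac12\eta^2NE,\qquad\|D^2(W^\pm/N)\|\le CNE,
\]
once $\kappa$ is small compared with $\eta^2$.
Adding $\delta$ times~\eqref{eq:macro} yields~\eqref{G3}.

\medskip
The exponent $m$ has entered only through the terms $o(1)$, so $C_0$ does not depend on it.
The problem has an $L$-groove, and Proposition~\ref{prop:groove} applies.
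\end{proof}

\begin{rem}\label{rem:three}
For the one-phase problem, the construction works in $\R^3$ for every $L>L_\star$.
Take $y\in\R$ and
\[
p=\sqrt{y^2+\kappa^2w^2+r^2},\qquad s=-2p,\qquad q^+=-p,\qquad\lcal^+=\vep^{-2}X^2+\kappa^2(Y^2+\partial_y^2).
\]
Then~\eqref{eq:p} and~\eqref{eq:macro} hold for the upper phase, and the rest of the proof is unchanged.
In particular, $1$ is the critical Lipschitz constant for the Neumann problem for constant-coefficient operators in $\R^3$.
\end{rem}

\section{Rigidity of the conormal problem}\label{sec:rigid}

We now prove Theorem~\ref{thm:rigid}.
If (i) holds, we flatten $\Gamma$ by a bi-Lipschitz map and reflect the solution evenly.
The result solves a uniformly elliptic equation in divergence form, and (ii) follows from the De Giorgi--Nash theorem~\cite{LU}.

Assume that (i) fails.
Under a linear change of variables, $A$ and $B$ transform in the same way.
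Moreover, Lipschitz graphs become Lipschitz graphs with respect to the image of the vertical direction, with controlled constants.
We may therefore assume that $B+B^T=2I$.
Then $A$ is not a multiple of the identity, and in suitable orthonormal coordinates neither is its upper left $2\times2$ block.
Restricting to functions of three variables, we may take $n=3$, with coordinates $(x_1,y,x_3)$.

The upper left block of $B$ is
\[
B'=\begin{pmatrix}1&\varpi\\-\varpi&1\end{pmatrix},\qquad\varpi\in\R,
\]
and it is invariant under rotations of the $(x_1,y)$-plane.
Let $\omega$ be the root of $a_{11}+2a_{12}\omega+a_{22}\omega^2=0$ with $\Im\omega>0$.
After such a rotation, we may assume that
\begin{equation}\label{eq:mean}
m_0:=-\tfrac14\Re\big[(\overline\omega-\varpi)(1+\omega^2)\big]>0 .
\end{equation}
Indeed, if $\varpi=0$, then $4m_0=(1+|\omega|^2)a_{12}/a_{22}$, and we rotate so that $a_{12}>0$.
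If $\varpi\ne0$, we pass to principal axes, where $4m_0=\varpi(1-a_{11}/a_{22})$.
One of the two orderings of the axes makes this positive.

Here the anisotropy may be weak, and the drift toward the bottom of the groove is of second order in the amplitude of the corrugation.

\begin{lem}\label{lem:cell2}
There are $\vep>0$, a vector $\xi\in\R^2$ with $\xi_1>0$, and a smooth $2\pi$-periodic function $z$ such that, with $W(S,Z)=\vep\Re e^{i(S+\omega Z)}$,
\[
(0,-1)\cdot B'\xi>0\qquad\text{and}\qquad(-z',1)\cdot B'(\xi+\nabla W)>0\quad\text{on }\{Z=z(S)\}.
\]
\end{lem}

\begin{proof}
Define $\xi$ by $B'\xi=(1,-m_0\vep^2)$.
Then the first inequality holds, and $\xi_1>0$ for small $\vep$.
Let $(p_1,p_2)=B'(1,\omega)=(1+\varpi\omega,\ \omega-\varpi)$, so that
\[
B'(\xi+\nabla W)=(1,-m_0\vep^2)+\vep\Re\big[i(p_1,p_2)e^{i(S+\omega Z)}\big].
\]
We take $z=\vep z_1+\vep^2z_2$ with $z_1=\Re(p_2e^{iS})$.
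On $\{Z=z(S)\}$ the terms of order $\vep$ cancel, and
\[
(-z',1)\cdot B'(\xi+\nabla W)=-m_0\vep^2-\vep^2\Big[z_2'+z_1'\Re(ip_1e^{iS})+z_1\Re(\omega p_2e^{iS})\Big]+O(\vep^3).
\]
Since $p_1+\omega p_2=1+\omega^2$, the mean value of the bracket is $\frac12\Re[\overline{p_2}(p_1+\omega p_2)]=-2m_0$.
Choose the periodic function $z_2$ so that the bracket is constant.
The right-hand side becomes $m_0\vep^2+O(\vep^3)$, which is positive for small $\vep$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:rigid}]
Fix $\xi$, $z$, and $W$ as in Lemma~\ref{lem:cell2}.
We choose $\eta$ small, and then $\delta$ much smaller than $\eta$.
Set
\[
\tau=1/\delta,\qquad t=\delta w=\delta x_3-x_1,\qquad\sigma=x_1,\qquad\zeta=\delta t-\sqrt{y^2+r^2},
\]
and let $N$, $S$, $Z$ be as in Lemma~\ref{lem:fast}.
Let $\chi$ be a smooth function of $\delta y/r$ with values in $[0,1]$, equal to $1$ for $y\le-2r/\delta$ and to $0$ for $y\ge-r/\delta$.
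Our domain is the narrow wedge
\[
\{Z\ge\chi z(S)\},
\]
in which only the wall $y<0$ is corrugated.
Its boundary is the graph of
\[
\psi=\tau x_1+\delta^{-2}\Big(\sqrt{y^2+r^2}+\chi z(S)/N\Big),
\]
so~\eqref{G1} holds for some $L_0$ depending on $\delta$.
Fix any $L>L_0$.

The linear function with gradient $B^{-1}e_3$ satisfies $G=\nu_3\ge(1+L^2)^{-1/2}$ on every $L$-Lipschitz graph.
It is positive at $(1,0,\tau)$ for small $\delta$, because $e_3\cdot B^{-1}e_3>0$.
We take $\ell$ to be the appropriate positive multiple.

With $E=e^{-Z\Im\omega}$, define
\[
V=\xi_1t-\xi_2y-\delta\sqrt{t^2+y^2+r^2}-\frac{\chi W(S,Z)+\eta E}N .
\]
In the wedge we have $|y|+r\le3\delta t$, and $E$ is bounded.
Hence $V=\xi_1t(1+O(\delta))$, and~\eqref{G2} follows from Lemma~\ref{lem:fast}.

To prove~\eqref{G3}, note that the Hessian of $\sqrt{t^2+y^2+r^2}$ in the variables $(t,y)$ is nonnegative, with trace comparable to $1/d$.
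The first three terms of $V$ thus contribute at most $-c/d$ to $\lcal^+V$, and their Hessian is $O(1/d)$.
On the support of $\chi$ we have $\nabla\zeta=(0,1,0)+O(\delta)$.
Also, $a_{11}W_{SS}+2a_{12}W_{SZ}+a_{22}W_{ZZ}=0$.
Lemma~\ref{lem:fast} gives
\[
\lcal^+\Big(\frac{\chi W+\eta E}N\Big)=NE\Big[\eta(\Im\omega)^2A\nabla\zeta\cdot\nabla\zeta+\chi\,O(\delta)+o(1)\Big].
\]
The bracket is bounded below by a positive constant.
On the support of $\chi$ this holds because $\delta$ is much smaller than $\eta$, and elsewhere because $\zeta_{x_3}=\delta^2>0$.
The Hessian of the same term is $O(NE)$, so~\eqref{G3} follows.

It remains to check~\eqref{G4} on the two walls.
Up to errors $O(\eta+\delta)+o(1)$:
\begin{itemize}
\item where $y\ge2r/\delta$, we have $\nu=(0,-1,0)$ and $-\nabla V=(\xi,0)$;
\item where $y\le-2r/\delta$, the normal $\nu$ is a positive multiple of $(-z',1,0)$, and $-\nabla V=(\xi+\nabla W,0)$.
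\end{itemize}
In both cases, Lemma~\ref{lem:cell2} gives $G[V]=\nu\cdot B\nabla V\le-c$.

As before, the constants do not depend on $m$, so the problem has an $L$-groove.
Proposition~\ref{prop:groove} provides viscosity solutions with $|u_k|\le1$, over smooth $L$-Lipschitz graphs, that are not equicontinuous at the origin.
Viscosity solutions of linear oblique derivative problems with smooth data are $C^{2,\alpha}$ up to the boundary~\cite{LZ}, so these solutions are classical.
Thus (ii) fails.
\end{proof}

\end{document}
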